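\documentclass[fleqn,a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\def\tb{t_{\bullet}}
\def\tw{t_{\circ}}

\title[Two ensembles of quadrangulations: an elementary approach]{Colors and local maxima in quadrangulations:\\ an elementary approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fusy and Guitter compared two ensembles of quadrangulations with a boundary, in which a special weight is given either to the white vertices or to the local maxima of the distance from the root. We give a short proof of their main result. The equality of the two generating functions at fixed boundary length is obtained by deleting the root-edge. The slice generating functions, which give two continued fraction expansions of this common series, are then shown to lie on a single nodal cubic. Drawing the lines through the node yields their explicit expressions in both ensembles at once, with no ansatz, no determinant and no conjectural step.
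\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}
Distances in random planar quadrangulations are governed by the generating functions of \emph{slices}, which obey non-linear recursion relations. With a single weight per face, the solution of the recursion was guessed by Bouttier, Di Francesco and Guitter \cite{GEOD}. It was later derived from a continued fraction \cite{BG12}, from a finer decomposition of the slices \cite{G17}, and by degenerating a solution in elliptic functions \cite{BE}.

Two bivariate refinements are known. Ambj\o rn and Budd \cite{AmBudd} gave a special weight to the \emph{local maxima} of the distance and guessed the corresponding solution. Fusy and Guitter \cite{FG14} weighted the vertices by their \emph{color} and found the solution by evaluating Hankel determinants. The two problems were brought together in \cite{FG17}, whose main result has three parts:
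\begin{itemize}
\item[(A)] the two ensembles have the same generating function at fixed boundary length, Eq.~\eqref{eq:A};
\item[(B)] their slice generating functions are the coefficients of two continued fraction expansions of the same series, Eq.~\eqref{eq:B};
\item[(C)] these coefficients are given by product formulas, Eqs.~\eqref{eq:CPQ} and \eqref{eq:CBW}, which can be reached constructively.
\end{itemize}
In \cite{FG17}, part (A) rests on the extension to hypermaps \cite{BFG} of the Ambj\o rn-Budd bijection. The derivation of (C) uses heaps of pieces and Hankel-type determinants, and assumes a conjectured expression for an auxiliary series. The formulas may of course be checked by substitution, but only once they are known.

The purpose of this paper is to prove (A), (B) and (C) by simpler means. For (A), we enlarge the problem until it becomes stable under Tutte's deletion of the root-edge \cite{Tutte}; the equality is then a direct induction. The enlargement borrows the delayed sources of Miermont \cite{Miermont}, and deleting edges in order of distance is the principle of peeling \cite{Watabiki}. An identity of a similar flavor for cylinders is proved bijectively in \cite{AmBudd}. For (C), we write both recursions as products of involutions preserving one cubic polynomial, in the manner of Quispel, Roberts and Thompson \cite{QRT}. The closest earlier work here is that of Brown and Ercolani \cite{BE}, who treat the univariate recursion by parametrizing the level curves of its invariant with Weierstrass functions and passing to the singular one. We observe that the two bivariate problems share the same singular curve and the same starting point, and we parametrize that curve directly. The only result that we import is the unweighted slice bijection of \cite{BG12,FG14}, on which \cite{FG17} also relies. It is not needed for (A).

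Parts (A), (B) and (C) are proved in Sects.~\ref{sec:equality}, \ref{sec:slices} and \ref{sec:cubic} respectively, and Sect.~\ref{sec:conclusion} contains a few remarks. Appendix~\ref{app}, which is not used in the proof, establishes the conjecture of \cite{FG17}.

\section{Equality of the generating functions at fixed boundary length}
\label{sec:equality}
\subsection{The two weightings}
A \emph{quadrangulation with a boundary} of length $2n$, $n\geq1$, is a rooted planar map whose external face, on the right of the root-edge, has degree $2n$, and whose other faces have degree $4$. The boundary need not be simple. Such a map is bipartite, and we color it so that the root-vertex (the origin of the root-edge) is black. A \emph{local maximum} is a vertex with no neighbor further away from the root-vertex.

The series $F_n$ enumerates these maps with a weight $\tw$ per white vertex and $\tb$ per black vertex. The series $J_n$ enumerates them with a weight $\tw$ per local maximum and $\tb$ per other vertex. In both cases the root-vertex has weight $1$, and we set $F_0=J_0=1$. We shall prove that, as formal power series in $\tb$ and $\tw$,
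\begin{equation}
J_n=F_n\qquad\hbox{for all } n.
\label{eq:A}
\end{equation}

\subsection{A common generalization}
Number the external corners $0,1,\ldots,2n-1$ along the boundary, the root-edge leading from corner $0$ to corner $1$, and call $v_j$ the vertex at corner $j$. Choose \emph{delays} $\omega=(\omega_0,\ldots,\omega_{2n-1})$ in $\mathbb{Z}\cup\{+\infty\}$, not all infinite, such that the finite values of $\omega_j-j$ all have the same parity. The \emph{label} of a vertex $v$ is
\begin{equation*}
d_\omega(v)=\min_j\big(\omega_j+\mathrm{dist}(v_j,v)\big).
\end{equation*}
By the parity condition, the labels of adjacent vertices differ by exactly $1$.

Choose also a \emph{profile}, by which we mean a function $\lambda:\mathbb{Z}\to\mathbb{Z}$ whose increments $\lambda(k+1)-\lambda(k)$ are $\pm1$, and \emph{never $-1$ twice in a row}. Call $\lambda(d_\omega(v))$ the \emph{height} of $v$, and say that $v$ is a \emph{peak} if it has no higher neighbor. Let $G_n(\lambda,\omega)$ enumerate the quadrangulations with a boundary of length $2n$, with a weight $\tw$ per peak and $\tb$ per other vertex, the root-vertex included. We claim that
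\begin{equation}
G_n(\lambda,\omega)\ \hbox{\emph{depends neither on $\lambda$ nor on $\omega$}.}
\label{eq:indep}
\end{equation}
This implies \eqref{eq:A}. Indeed, for $\omega=(0,\infty,\ldots,\infty)$, the label is the distance from the root-vertex. The peaks are then the white vertices if $\lambda(k)=k\bmod 2$, which gives $\tb F_n$, and the local maxima if $\lambda(k)=k$, which gives $\tb J_n$.

\subsection{Deleting the root-edge}
We prove \eqref{eq:indep} for the contribution of the maps with $E$ edges, by induction on $E$ and for all $n\geq 1$ simultaneously. For $E=0$ there is no such map.

Moving the root along the boundary permutes our maps, so we may assume that the smallest delay is $\omega_0=\mu$. Then $v_0$ and $v_1$ have labels $\mu$ and $\mu+1$. We may also assume that $\omega_1=\mu+1$: by parity $\omega_1\geq\mu+1$, and for any such value the term $j=1$ in $d_\omega$ is at least the term $j=0$.

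Now delete the root-edge $e$. The usual two cases arise.
\begin{itemize}
\item[(i)] If $e$ is not a bridge, an inner face merges with the external face. We obtain, bijectively, an arbitrary quadrangulation with a boundary of length $2n+2$. We give it the delays $(\omega_0,\infty,\infty,\omega_1,\ldots,\omega_{2n-1})$.
\item[(ii)] If $e$ is a bridge, we obtain, bijectively, an arbitrary pair of quadrangulations rooted at $v_1$ and $v_0$, with boundary lengths $2k$ and $2(n-1-k)$ for some $0\leq k\leq n-1$. Length $0$ stands for an isolated vertex. When they are not isolated vertices, we give them the delays $(\omega_1,\ldots,\omega_{2k})$ and $(\omega_0,\omega_{2k+3},\ldots,\omega_{2n-1})$ respectively.
\end{itemize}
The new delays satisfy the parity condition and depend only on $\omega$ and $k$.

\emph{No label changes.} Indeed, $v_0$ and $v_1$ each keep a corner whose delay equals their label. Their other corners are thus superfluous, and a path using $e$ may be replaced at no extra cost by its portion after the last passage through $e$.

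\emph{A vertex which does not become isolated is a peak after the deletion if and only if it was one before.} Only $v_0$ and $v_1$ are concerned. All the neighbors of $v_0$ have label $\mu+1$, hence the same height, so losing one of its edges changes nothing. If $\lambda(\mu)<\lambda(\mu+1)$, then $v_1$ only loses an edge to a lower vertex. If $\lambda(\mu)>\lambda(\mu+1)$, then also $\lambda(\mu+2)>\lambda(\mu+1)$, so that all the neighbors of $v_1$ are higher and it is a peak neither before nor after.

Finally, an endpoint of $e$ which becomes isolated had weight $\tw$ if it was the higher endpoint, and $\tb$ otherwise. Which of $v_0$ and $v_1$ is higher does not depend on the map.

All the remaining maps have fewer than $E$ edges, so by induction their contributions do not depend on the profile or the delays. Omitting these from the notation, we find that the $E$-edge part of $G_n(\lambda,\omega)$ is the $(E-1)$-edge part of
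\begin{equation}
\begin{cases}
G_2+\tb\tw & \hbox{if } n=1,\\[2pt]
G_{n+1}+(\tb+\tw)\,G_{n-1}+\sum_{k=1}^{n-2}G_k\,G_{n-1-k} & \hbox{if } n\geq2.
\end{cases}
\label{eq:tutte}
\end{equation}
Neither $\lambda$ nor $\omega$ appears here. This proves \eqref{eq:indep}, hence \eqref{eq:A}.

\section{Slices and continued fractions}
\label{sec:slices}
This section follows the same lines as \cite{FG14,FG17}. We recall the slice bijection and then check how it treats the two weightings.

\subsection{The slice bijection}
A \emph{slice} is a quadrangulation with a boundary made of the root-edge, going from $r$ to $r'$, and of two paths which meet only at their common end, the \emph{apex}. The \emph{left boundary} is a geodesic from $r$ to the apex, of some length $\ell\geq1$. The \emph{right boundary}, of length $\ell-1$, is the only geodesic from $r'$ to the apex. The map with a single edge is the \emph{trivial} slice. An \emph{$i$-slice} is a slice with $\ell\leq i$, and we label its vertices by their distance to the apex plus $i-\ell$. We say that a slice \emph{owns} its vertices which are not on the right boundary; in particular it does not own the apex.

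Consider a path with steps $\pm1$ on the non-negative integers, starting at $h$, in which each descent $j\to j-1$ carries a $j$-slice. We glue it into a map as follows. Start from a chain of vertices labelled $h,h-1,\ldots,0$, called the \emph{front}, and read the steps in order. At an ascent, extend the top of the front by a new edge. At a descent, glue the left boundary of the slice along the top $\ell$ edges of the front, and replace these edges in the front by the right boundary. The slice bijection (\cite{BG12}; \cite[Sects.~2.1 and 2.4]{FG14}) states the following.
\begin{itemize}
\item[(S1)] Gluing is a bijection from such paths of length $2n$ from $0$ to $0$ onto the quadrangulations with a boundary of length $2n$. The path becomes the boundary, and the labels become the distances from the root-vertex.
\item[(S2)] For a path of length $3$ from $i$ to $i-1$, close the three steps into a face by a root-edge going from the top of the initial front to the top of the final one, and erase the common tail of the two fronts. This is a bijection onto the non-trivial $i$-slices, which preserves labels. What remains of the final front is the right boundary.
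\end{itemize}

\subsection{Weights and recursion relations}
In a slice, we weight only the owned vertices. Let $B_i$ and $W_i$ enumerate the $i$-slices weighted by color, $r$ being black and white respectively. Let $Q_i$ enumerate them with a weight $\tw$ per local maximum of the label and $\tb$ per other vertex. Let $P_i$ be defined as $Q_i$, except that $r$ always has weight $\tb$. All four series vanish for $i=0$.

In (S1) and (S2), the vertices to be weighted are those which are not on the final front, and each of them is owned by exactly one piece. For the first weighting, a descent $j\to j-1$ thus contributes $B_j$ or $W_j$ according to the color of its origin.

For the second weighting, let $v$ be owned by a piece $\Sigma$. Once $\Sigma$ is glued, $v$ receives no further edge, except possibly the new root-edge in (S2), which leads to a smaller label. If $v$ is not on the left boundary of $\Sigma$, all its edges are in $\Sigma$. If it is on the left boundary but is not the root-vertex of $\Sigma$, it has a neighbor with a larger label in $\Sigma$. In both cases its status can be read in $\Sigma$. The same holds for the root-vertex of $\Sigma$ when the descent is the first step or follows an ascent, since its only earlier edge is a front edge, which becomes part of $\Sigma$. When the descent follows another descent, this vertex is never a local maximum. Hence \emph{a descent $j\to j-1$ contributes $P_j$ if it follows a descent, and $Q_j$ otherwise}.

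The three paths in (S2) are $(i,i-1,i-2,i-1)$, $(i,i-1,i,i-1)$ and $(i,i+1,i,i-1)$. Adding the trivial slice, we get, for $i\geq1$,
\begin{align}
B_i&=\tb+B_i(W_{i-1}+B_i+W_{i+1}), & W_i&=\tw+W_i(B_{i-1}+W_i+B_{i+1}),
\label{eq:recBW}\\
P_i&=\tb+P_i(P_{i-1}+Q_i+Q_{i+1}), & Q_i&=\tw+Q_i(P_{i-1}+Q_i)+P_iQ_{i+1}.
\label{eq:recPQ}
\end{align}
To obtain the equation for $P_i$ from that for $Q_i$, we forced the weight $\tb$ at $r$. This turns the first factor $Q_i$ into $P_i$ for the first two paths, and has no effect on the third.

\subsection{Two expansions of the same series}
Set $F(z)=\sum_{n\geq0}F_nz^n$ and $J(z)=\sum_{n\geq0}J_nz^n$. Let $T_i$ enumerate the paths from $i$ to $i$ which never go below $i$, with the above weights and an extra $z$ per descent. Cutting them at their returns to $i$, as in \cite{Flajolet}, gives for the second weighting
\begin{equation*}
1/T_i=1-z\big(Q_{i+1}+P_{i+1}(T_{i+1}-1)\big).
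\end{equation*}
For the first weighting it gives $1/T_i=1-zW_{i+1}T_{i+1}$ for even $i$ and $1/T_i=1-zB_{i+1}T_{i+1}$ for odd $i$. By (S1), $T_0$ equals $J(z)$ and $F(z)$ respectively, so that \eqref{eq:A} becomes
\begin{equation}
\begin{split}
F(z)&=\cfrac{1}{1-\cfrac{zW_1}{1-\cfrac{zB_2}{1-\cfrac{zW_3}{1-\cdots}}}}\\
=J(z)&=\cfrac{1}{1-z(Q_1-P_1)-\cfrac{zP_1}{1-z(Q_2-P_2)-\cfrac{zP_2}{1-\cdots}}}\ .
\end{split}
\label{eq:B}
\end{equation}

\section{Getting the slice generating functions from a nodal cubic}
\label{sec:cubic}
We now solve \eqref{eq:recBW} and \eqref{eq:recPQ}, working in the fraction field $K$ of $\mathbb{Q}[[\tb,\tw]]$. A slice owns at least $\ell$ vertices, so our four sequences converge coefficientwise as $i\to\infty$. Both $(B_i,W_i)$ and $(P_i,Q_i)$ tend to the unique solution $(P,Q)$ without constant term of
\begin{equation}
\tb=P(1-P-2Q),\qquad \tw=Q(1-Q-2P).
\label{eq:limit}
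\end{equation}

\subsection{One curve for both recursions}
For a point $(p,q)$ of the plane, write $s=1-p-q$. Set $c=\tw-\tb$ and
\begin{equation*}
H(p,q)=p\,q\,s-\tb\,q-\tw\,p .
\end{equation*}
(Up to a factor, this is the first conserved quantity of \cite{FG14,FG17} with one variable eliminated. Its conservation is reproved below.) This cubic is only quadratic on a line where $p$, $q$ or $s$ is constant:
\begin{equation*}
\begin{split}
H&=-p\,q^2+\big(p(1-p)-\tb\big)q-\tw\,p\\
&=-q\,p^2+\big(q(1-q)-\tw\big)p-\tb\,q\\
&=-s\,p^2+\big(s(1-s)-c\big)p-\tb(1-s).
\end{split}
\end{equation*}
Exchanging the two points of such a line at which $H$ takes the same value defines three involutions preserving $H$. From the sum of the roots, they read
\begin{equation*}
\sigma_p(p,q)=\Big(p,\,s-\frac{\tb}{p}\Big),\quad
\sigma_q(p,q)=\Big(s-\frac{\tw}{q},\,q\Big),\quad
\sigma_s(p,q)=\Big(q-\frac{c}{s},\,p+\frac{c}{s}\Big).
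\end{equation*}
In these terms, the recursions give, for $i\geq0$,
\begin{equation}
(B_{2i+2},W_{2i+3})=\sigma_p\sigma_q(B_{2i},W_{2i+1}),\qquad
(P_{i+1},Q_{i+2})=\sigma_p\sigma_s(P_i,Q_{i+1}).
\label{eq:orbits}
\end{equation}
The first relation consists of the equations \eqref{eq:recBW} for $W_{2i+1}$ and $B_{2i+2}$. For the second, take $s=1-P_i-Q_{i+1}$. The difference of the two equations \eqref{eq:recPQ} at index $i+1$, and the first of them, are then
\begin{equation}
P_{i+1}=Q_{i+1}-c/s,\qquad Q_{i+2}=s-\tb/P_{i+1},
\label{eq:step}
\end{equation}
as required.

Thus $H$ is constant along each of the two sequences \eqref{eq:orbits}. Letting $i\to\infty$, we see that \emph{both lie on the curve} $\mathcal{C}:H(p,q)=H(P,Q)$. Moreover they start at the same point, since $B_0=P_0=0$ and $H(0,q)=-\tb q$, so that $\mathcal{C}$ has only one point with $p=0$.

\subsection{Lines through the node}
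Eq.~\eqref{eq:limit} says that the gradient of $H$ vanishes at $(P,Q)$. With $S=1-P-Q$, we therefore have
\begin{equation*}
H(P-\xi,Q-\eta)-H(P,Q)=\xi\eta(\xi+\eta)+S\,\xi\eta-(\xi+\eta)(Q\xi+P\eta).
\end{equation*}
Apart from this double point, the line $\eta=m\xi$ meets $\mathcal{C}$ at
\begin{equation}
\xi=\frac{(1+m)(Q+Pm)-Sm}{m(1+m)}=P\,\frac{(m-m_1)(m-m_2)}{m(1+m)},
\label{eq:xi}
\end{equation}
where, comparing the numerators at $m=0$ and $m=-1$, the roots $m_1,m_2$ are characterized by
\begin{equation*}
m_1m_2=Q/P,\qquad (1+m_1)(1+m_2)=S/P.
\end{equation*}
These two products being known, we take as parameters the two ratios $y=(1+m_1)/(1+m_2)$ and $yw=m_1/m_2$, that is
\begin{equation}
m_1=\frac{w(1-y)}{1-w},\qquad m_2=\frac{1-y}{y(1-w)},\qquad 1+m_1=\frac{1-yw}{1-w}.
\label{eq:roots}
\end{equation}
Since $P+Q+S=1$, the two conditions become
\begin{equation}
P=\frac{y(1-w)^2}{\Delta},\qquad Q=\frac{w(1-y)^2}{\Delta},\qquad S=\frac{(1-yw)^2}{\Delta},
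\label{eq:param}
\end{equation}
where $\Delta$ is the sum of the three numerators. As $P=y+\cdots$ and $Q=w+\cdots$ up to terms of degree at least $2$, these equations determine unique power series $y,w$ in $\tb,\tw$ without constant term. We take this as the definition of $y$ and $w$, so that \eqref{eq:xi} holds with the values \eqref{eq:roots}. By \eqref{eq:limit}, we have $\tb=P(S-Q)$ and $\tw=Q(S-P)$, namely
\begin{equation}
\tb=\frac{y(1-w)^3(1-y^2w)}{\Delta^2},\qquad \tw=\frac{w(1-y)^3(1-yw^2)}{\Delta^2}.
\label{eq:tparam}
\end{equation}

We now send $m_1$ to $0$ and $m_2$ to $\infty$ by setting $(m-m_1)/(m-m_2)=y^2w\,u$, with $u$ an indeterminate; the factor $y^2w$ is a convenient normalization. Then
\begin{gather*}
m=m_1\frac{1-yu}{1-y^2wu},\qquad 1+m=(1+m_1)\frac{1-ywu}{1-y^2wu},\\
(m-m_1)(m-m_2)=\frac{(m_2-m_1)^2\,y^2wu}{(1-y^2wu)^2}=m_1(1+m_1)\frac{(1-yw)(1-y)\,u}{(1-y^2wu)^2}.
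\end{gather*}
We insert this in \eqref{eq:xi}, and multiply by $m$ and by $1+m$. Using $Pm_1=Q/m_2$ and $P(1+m_1)=S/(1+m_2)$, we find
\begin{equation}
\begin{gathered}
\xi=\frac{P(1-y)(1-yw)\,u}{(1-yu)(1-ywu)},\qquad
\eta=\frac{Q\,y(1-w)(1-yw)\,u}{(1-ywu)(1-y^2wu)},\\
\xi+\eta=\frac{S\,y(1-y)(1-w)\,u}{(1-yu)(1-y^2wu)}.
\end{gathered}
\label{eq:three}
\end{equation}
The corresponding point $X(u)=(P-\xi,Q-\eta)$ of $\mathcal{C}$ is
\begin{equation}
X(u)=\left(P\,\frac{(1-u)(1-y^2wu)}{(1-yu)(1-ywu)}\ ,\ Q\,\frac{(1-yu)(1-y^2w^2u)}{(1-ywu)(1-y^2wu)}\right).
\label{eq:X}
\end{equation}
Its first coordinate vanishes at $u=1$, so the common starting point of our two sequences is $X(1)$.

\subsection{Explicit expressions}
A function of the form $u/((1-\beta u)(1-\beta'u))$ is invariant under $u\mapsto1/(\beta\beta'u)$. Each function in \eqref{eq:three} thus provides a second point of $\mathcal{C}$ having the same $p$, $q$ or $s$ as $X(u)$. This point differs from $X(u)$, because the slope $m=\eta/\xi$ determines $u$. By the definition of the involutions,
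\begin{equation*}
\sigma_pX(u)=X\Big(\frac{1}{y^2w\,u}\Big),\quad
\sigma_qX(u)=X\Big(\frac{1}{y^3w^2u}\Big),\quad
\sigma_sX(u)=X\Big(\frac{1}{y^3w\,u}\Big),
\end{equation*}
and therefore, as identities between rational functions of $u$,
\begin{equation*}
\sigma_p\sigma_qX(u)=X(yw\,u),\qquad \sigma_p\sigma_sX(u)=X(y\,u).
\end{equation*}
Induction on $i$ in \eqref{eq:orbits} now gives
\begin{equation*}
(B_{2i},W_{2i+1})=X\big((yw)^i\big),\qquad (P_i,Q_{i+1})=X(y^i).
\end{equation*}
These specializations of $u$ are legitimate: they avoid the poles of $X$, and the involutions only divide by the non-zero series $W_{2i+1}$, $B_{2i+2}$, $1-P_i-Q_{i+1}$ and $P_{i+1}$.

Writing $w=\alpha y$, we read from \eqref{eq:X} that, for $i\geq0$,
\begin{equation}
P_i=P\,\frac{(1-y^i)(1-\alpha y^{i+3})}{(1-y^{i+1})(1-\alpha y^{i+2})},\qquad
Q_i=Q\,\frac{(1-y^i)(1-\alpha^2y^{i+3})}{(1-\alpha y^{i+1})(1-\alpha y^{i+2})}.
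\label{eq:CPQ}
\end{equation}
Writing instead $y=\gamma x$ and $w=x/\gamma$, we read
\begin{equation}
B_{2i}=P\,\frac{(1-x^{2i})(1-\gamma x^{2i+3})}{(1-\gamma x^{2i+1})(1-x^{2i+2})},\quad
W_{2i+1}=Q\,\frac{(1-\gamma x^{2i+1})(1-x^{2i+4})}{(1-x^{2i+2})(1-\gamma x^{2i+3})}.
\label{eq:CBW}
\end{equation}
Exchanging $\tb$ and $\tw$ exchanges $B_i$ and $W_i$, $P$ and $Q$, $y$ and $w$. Hence $W_{2i}$ and $B_{2i+1}$ are given by \eqref{eq:CBW} with $P\leftrightarrow Q$ and $\gamma\to1/\gamma$. Together with \eqref{eq:param} and \eqref{eq:tparam}, these are the formulas of \cite{AmBudd} and \cite{FG14}, as stated in \cite[Sect.~4]{FG17}. This completes the proof of (C).

\section{Conclusion}
\label{sec:conclusion}
The two ensembles have the same generating function because they obey the same Tutte equation. Their slice generating functions look alike because they are the values of the same rational function $X$ along two geometric progressions.

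The conclusion of \cite{FG17} proposes to weight, more generally, the local maxima of $\lambda(d(v))$, where $d(v)$ is the distance from the root-vertex and $\lambda$ is non-negative, with $\lambda(0)=0$ and increments $\pm1$. By \eqref{eq:indep}, the generating function at fixed boundary length is still $F_n$ whenever $\lambda$ never decreases twice in a row. Some restriction is necessary. If $\lambda$ begins with $0,1,2,1,0$, at least two rooted trees with four edges have a single peak: the path, and the path of length $2$ ending with two leaves. Only one such tree has a single white vertex.

\appendix
\section{A proof of the conjecture of Fusy and Guitter}
\label{app}
Set $Y_{2i-1}=Q_i-P_i$, which is non-zero by \eqref{eq:step}, and $Y_{2i}=P_i$. The auxiliary series of \cite{FG17} is
\begin{equation*}
\tilde J(\zeta)=\cfrac{1}{1-\zeta\tilde Y_1-\cfrac{\zeta\tilde Y_2}{1-\zeta\tilde Y_3-\cdots}}\ ,\qquad
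\tilde Y_{2i-1}=\frac{1}{Y_{2i-1}},\quad \tilde Y_{2i}=\frac{Y_{2i}}{Y_{2i-1}Y_{2i+1}}.
\end{equation*}
It is conjectured in \cite[Sect.~6.1]{FG17} that
\begin{equation}
\tilde J(\zeta)=-\frac{Y_1}{\zeta}\,J\Big(\frac1\zeta\Big),
\label{eq:conj}
\end{equation}
where the algebraic function $J$ is taken on the branch which vanishes at infinity. We prove this by writing down all the tails of the continued fraction. This is the classical way of expanding a quadratic irrational; see \cite{HRV} for its use with Stieltjes fractions and integrable maps.

Summing \eqref{eq:tutte} over $n$, with $G_n=\tb J_n$, gives $J=1+zJ(c+\tb J)+(J-1-zJ_1)/z$. Put $v=\tb zJ$ and $H_0=H(P,Q)=-\tb Q_1=-\tb J_1$. The equation becomes
\begin{equation}
zv^2+(cz^2-z+1)\,v+\tb\,z(z-1)+H_0z^2=0.
\label{eq:quad}
\end{equation}
Since $c\neq0$, it has a unique solution $v\in K[[\zeta]]$, where $\zeta=1/z$. This is the branch in \eqref{eq:conj}. With this $v$, define
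\begin{equation*}
U_i=\frac{v-P_i}{z(\tb+P_iQ_{i+1})-P_i}\ \in\ \zeta K[[\zeta]],\qquad\hbox{so that}\quad U_0=J(1/\zeta).
\end{equation*}
Fix $i$ and let $(p,q)=(P_i,Q_{i+1})$. By \eqref{eq:step}, we have $Y_{2i+1}=c/s$ and $Y_{2i+2}U_{i+1}=(v-q+c/s)/(zs-1)$, hence
\begin{equation*}
1-zY_{2i+1}-zY_{2i+2}U_{i+1}=\frac{z-1-cz^2-z(v+p)}{zs-1}.
\end{equation*}
Using first \eqref{eq:quad} and then $H_0=pqs-\tb q-\tw p$, we get
\begin{equation*}
\begin{split}
(v-p)\big(z-1-cz^2-z(v+p)\big)&=(\tb+H_0+cp)\,z^2-(\tb+p-p^2)\,z+p\\
&=\big(z(\tb+pq)-p\big)(zs-1).
\end{split}
\end{equation*}
Therefore $U_i\,(1-zY_{2i+1}-zY_{2i+2}U_{i+1})=1$. In terms of the power series $\tilde U_i=-zY_{2i+1}U_i\in K[[\zeta]]$, this reads
\begin{equation*}
\tilde U_i\,\big(1-\zeta\tilde Y_{2i+1}-\zeta\tilde Y_{2i+2}\,\tilde U_{i+1}\big)=1\qquad (i\geq0).
\end{equation*}
Iterating gives $\tilde U_0=\tilde J(\zeta)$, which is \eqref{eq:conj}.

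\end{document}
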